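\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\title[Global universal Lie $\infty$-algebroids]{Global universal Lie $\infty$-algebroids of holomorphic singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular foliations, Homological vector fields, Lie $\infty$-algebroids}
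\subjclass{32S65, 58A50, 53D17, 14F06}

\begin{document}

\begin{abstract}
Laurent-Gengoux, Lavau and Strobl showed that a holomorphic singular foliation is resolved, near each point, by a Lie $\infty$-algebroid of finite rank. We prove that such a resolution exists globally on every smooth algebraic variety, on every compact complex surface and, more generally, whenever coherent sheaves are quotients of vector bundles. It can be taken of the smallest length allowed by the underlying sheaf, and it is unique up to a contractible choice. In the algebraic case it can be made strictly equivariant for any linear algebraic group of symmetries. For foliations with a two-term resolution we obtain existence on an arbitrary complex manifold. Unlike in the smooth category, the underlying complex cannot be prescribed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a singular object is resolved by vector bundles, the identities that it satisfies tend to survive only up to homotopy. For a singular foliation, that is, a locally finitely generated sheaf of vector fields closed under the Lie bracket, the result is the \emph{universal Lie $\infty$-algebroid} of Laurent-Gengoux, Lavau and Strobl \cite{LLS}. This is a homological vector field on a graded vector bundle whose linear part resolves the foliation. It is the source of several invariants, such as the isotropy $L_\infty$-algebras and the universal foliated cohomology; see \cite{LLR} for an introduction.

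The brackets of this object are found by solving a sequence of lifting problems. On a smooth manifold these are solved with partitions of unity, and on an affine variety by projectivity \cite{LL}, see also \cite{FJ}. Neither tool is available on a compact complex manifold. Accordingly, the holomorphic existence and uniqueness theorems are stated only in a neighborhood of a point \cite[Thms.~2.7 and 2.8]{LLS}, \cite[\S 2.7]{LLR}, although much of the theory of holomorphic foliations takes place on projective manifolds.

Two substitutes have been considered: (1) one can glue local Lie $\infty$-algebroids up to coherent homotopy, as in the work of Pym and Safronov \cite{PS} and in the derived foliations of To\"en and Vezzosi \cite{TV}; (2) one can pass to Dolbeault resolutions, whose terms are smooth bundles, as in \cite[\S 21]{Zeng}. Neither produces a holomorphic graded manifold with a holomorphic homological vector field. There is an actual obstruction here: the Koszul resolution of a simple foliation on an abelian surface carries no holomorphic bracket at all (Example \ref{ex:abelian}).

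Our purpose is to show that, on a large class of manifolds, all such obstructions disappear after finitely many modifications of the resolution, each of finite rank.

\subsection{Summary}
The main question is the following.
\begin{align}
\text{When does a universal Lie $\infty$-algebroid exist globally?}\tag{Q1}\label{q1}
\end{align}
Recall that $X$ has the \emph{resolution property} if every coherent sheaf on it is a quotient of a vector bundle. Projective manifolds, smooth algebraic varieties and compact complex surfaces have this property. Our answer to \eqref{q1} is Theorem \ref{thm:fol}: on such an $X$, every singular foliation has a global universal Lie $n$-algebroid with $n\leq\dim X$. We deduce it from a statement about all Lie $\infty$-algebroids with coherent terms, Theorem \ref{thm:main}. Some hypothesis is needed, since the conclusion fails on certain complex tori (Example \ref{ex:torus}). No hypothesis on $X$ is needed for foliations with a resolution of length two (Corollary \ref{cor:two}).

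In \S\ref{sec:coh} we explain how to transport brackets along an elementary modification of a complex. This reduces the problem to degree one, where the difficulty is a circular one. The obstruction to lifting a bracket to a vector bundle dies on a larger bundle, but then the larger bundle needs a bracket too, and this is obstructed again. In \S\ref{sec:one} we close this process in a single step by an explicit construction. It uses neither an ample line bundle nor a vanishing theorem, so it also applies to non-algebraic surfaces.

Two global universal Lie $\infty$-algebroids of the same foliation need not admit morphisms in both directions (Example \ref{ex:roof}). This leads to a second question.
\begin{align}
\text{In what sense is the global object universal?}\tag{Q2}\label{q2}
\end{align}
We show in \S\ref{sec:unique} that the category of all of them is contractible. The same holds for the category of generalized morphisms into any one of them from a Lie $\infty$-algebroid whose anchor takes values in the foliation.

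Finally, infinitesimal symmetries of a foliation are known to lift to its universal Lie $\infty$-algebroid up to homotopy \cite{Louis}, so one may ask:
\begin{align}
\text{Can a group of symmetries be made to act strictly?}\tag{Q3}\label{q3}
\end{align}
In \S\ref{sec:equiv} we answer \eqref{q3} affirmatively for linear algebraic groups acting on smooth varieties, including non-reductive groups.

\subsection{Future outlook}
Our results leave one case of \eqref{q1} undecided: a foliation of projective dimension at least two which has a resolution by vector bundles, on a complex manifold without the resolution property. The proof below needs a few auxiliary sheaves to be quotients of vector bundles, and we do not know whether this is automatic.

It would also be interesting to strictify in the same way the general $L_\infty$-algebroids of \cite{PS}, together with their shifted symplectic forms. Lastly, our resolutions have optimal length but large ranks, and we do not know how far these can be reduced.

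\section{Coherent Lie $\infty$-algebroids}\label{sec:coh}

Here we fix our conventions and describe the operation by which Lie $\infty$-algebroids will be modified. We allow their terms to be coherent sheaves, so that a foliation, its resolutions and all the intermediate objects belong to one category.

\subsection{Sheaves and derivations}
Throughout, $X$ is either a connected complex manifold, in which case $k=\mathbb{C}$, or a connected smooth separated variety over a field $k$ of characteristic zero. We assume $\dim X\geq1$, and we write $\cO$ and $T$ for the structure and tangent sheaves. A \emph{vector bundle} is a locally free sheaf of finite rank. Elements of a sheaf are local sections, and surjectivity is meant on stalks. A \emph{singular foliation} is a coherent subsheaf $\cF\subset T$ with $[\cF,\cF]\subset\cF$.

The resolution property holds for smooth varieties \cite[Ch.~III, Ex.~6.8]{Har}, hence for projective manifolds by GAGA, and for compact complex surfaces \cite{Sch}. We write $\pd\cG$ for the largest projective dimension of a stalk of a coherent sheaf $\cG$. Since the local rings of $X$ are regular, $\pd\cG\leq\dim X$. If
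\begin{equation}\label{eq:syz}
0\to Z\to P_j\to\cdots\to P_1\to\cG\to0
\end{equation}
is exact, the $P_i$ are vector bundles and $j\geq\pd\cG$, then $Z$ is a vector bundle.

A \emph{derivation} of a vector bundle $P$ is a $k$-linear operator $D$ on $P$ together with a vector field $\sigma(D)$, its \emph{symbol}, such that $D(fy)=fDy+\sigma(D)(f)y$. Under the commutator, derivations form the \emph{Atiyah algebroid} \cite{Ati}
\[0\to\sHom(P,P)\to\At(P)\xrightarrow{\ \sigma\ }T\to0.\]
Derivations of several bundles which have the same symbol induce a derivation of their tensor product with that symbol.

\subsection{Brackets}
We follow the graded symmetric convention of \cite{LLS}. Let $L=L_1\oplus\cdots\oplus L_m$ be a graded coherent sheaf with $L_i$ in degree $-i$, and put $L_i=0$ for all other $i$. We say that $L$ has \emph{length at most $m$}. The \emph{weight} of a tuple in $L_{i_1}\times\cdots\times L_{i_r}$ is $i_1+\cdots+i_r$.

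By \emph{brackets} on $L$ we mean graded symmetric $k$-multilinear sheaf maps $\ell_r:L^{\times r}\to L$ of degree $1$, for $r\geq1$. We write $d=\ell_1$. The \emph{Jacobiators} are
\[J_r(x_1,\dots,x_r)=\sum_{\emptyset\neq I\subset\{1,\dots,r\}}\pm\,\ell_{r-|I|+1}\big(\ell_{|I|}(x_I),x_{I^c}\big),\]
where the sign is the Koszul sign of the reordering. On tuples of weight $w$, the brackets take values in $L_{w-1}$ and the Jacobiators in $L_{w-2}$.

\begin{defi}
A \emph{coherent Lie $\infty$-algebroid} is such an $L$, equipped with brackets and an $\cO$-linear \emph{anchor} $\rho:L_1\to T$, extended by zero to $L$, for which:
\begin{enumerate}
\item[(L1)] $\ell_r$ is $\cO$-multilinear for $r\neq2$, and $\ell_2(x,fy)=f\ell_2(x,y)+\rho(x)(f)y$;
\item[(L2)] $\rho\circ d=0$, and $\rho(\ell_2(x,y))=[\rho(x),\rho(y)]$ for $x,y\in L_1$;
\item[(L3)] $J_r=0$ for all $r$.
\end{enumerate}
If all the $L_i$ are vector bundles we call $L$ a \emph{Lie $\infty$-algebroid}, or a \emph{Lie $m$-algebroid} when its length is at most $m$.
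\end{defi}

A \emph{strict morphism} is a degree preserving $\cO$-linear map which commutes with the anchors and with every bracket. It is a \emph{trivial fibration} if it is surjective and its kernel is an exact complex. A \emph{resolution} of $L$ is a trivial fibration $E\to L$ in which $E$ is a Lie $\infty$-algebroid.

Finite limits of coherent Lie $\infty$-algebroids over a fixed $L$ exist and are computed on the underlying sheaves. Trivial fibrations are stable under composition and pullback.

\begin{exa}[Singular foliations]\label{ex:fol}
A singular foliation $\cF$ is a coherent Lie $\infty$-algebroid with $L=L_1=\cF$. By (L2), an anchor with values in $\cF$ is a strict morphism to $\cF$. Hence a resolution of $\cF$ is a Lie $\infty$-algebroid $E$ for which
\[0\to E_m\xrightarrow{d}\cdots\xrightarrow{d}E_1\xrightarrow{\rho}\cF\to0\]
is exact. This is the definition of a \emph{universal Lie $\infty$-algebroid} of $\cF$ of finite length in \cite{LLS}.
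\end{exa}

We put $R_r=J_r-d\circ\ell_r$. On tuples of weight $w$, this expression involves only $d$ and brackets of tuples of weight less than $w$. The next facts underlie all constructions of higher brackets on resolutions, compare \cite{BFLS,LLS}. A proof is included in Appendix \ref{app}.

\begin{lem}\label{lem:jac}
Let $(L,d)$ be a complex as above with an anchor $\rho$, and let $w\geq3$.
\begin{enumerate}
\item Suppose that the brackets $\ell_r$, $r\geq2$, are given on tuples of weight less than $w$ and satisfy \emph{(L1)} and \emph{(L2)}. Then $R_r$ is $\cO$-multilinear on tuples of weight $w$, with one exception: for $x\in L_1$ and $y\in L_{w-1}$ we have $R_2(x,y)=-\ell_2(x,dy)$, which is $\cO$-linear in $x$.
\item Suppose that brackets are given on all tuples and that the Jacobiators vanish in weights less than $w$. Then $d\circ J_r=0$ in weight $w$.
\end{enumerate}
\end{lem}

\subsection{Transport along elementary modifications}
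Let $L$ be a coherent Lie $\infty$-algebroid, let $n\geq1$, and let $p:P\to L_n$ be a surjection of coherent sheaves. Define
\[L'_n=P,\qquad L'_{n+1}=P\times_{L_n}L_{n+1},\qquad L'_i=L_i\quad\text{for }i\neq n,n+1.\]
The differential is $d\circ p$ on $L'_n$, the first projection on $L'_{n+1}$, and $y\mapsto(0,dy)$ on $L'_{n+2}$; elsewhere it is unchanged. The projection $\pi:L'\to L$ is a surjective chain map. Its kernel is the identity map of $\ker p$, regarded as a two-term complex, so it is exact. We give $L'$ the anchor $\rho\circ\pi$.

\begin{prop}\label{prop:transport}
Suppose that graded symmetric $P$-valued operations $\lambda_r$, $r\geq2$, are given on the tuples of weight $n+1$ in $L'$. Assume that they satisfy \emph{(L1)} and $p\circ\lambda_r=\ell_r\circ\pi$. Then they extend to a coherent Lie $\infty$-algebroid structure on $L'$ for which $\pi$ is a trivial fibration.
\end{prop}

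\begin{proof}
For $r\geq2$ and tuples of weight $w$, set
\[\ell'_r=\begin{cases}
\ell_r\circ\pi & w\neq n+1,\,n+2,\\
\lambda_r & w=n+1,\\
(-R'_r,\ \ell_r\circ\pi) & w=n+2.
\end{cases}\]
Here $R'_r$ is formed from the brackets of smaller weight. These commute with $\pi$, so
\[p\circ R'_r=R_r\circ\pi=-d\circ\ell_r\circ\pi,\]
and the third line does take values in $L'_{n+1}$. By construction $\pi$ commutes with all the brackets, which gives (L2).

Axiom (L1) is clear for $w\neq n+2$. For $w=n+2$ it follows from Lemma \ref{lem:jac}(1). Indeed, in the exceptional case $x\in L'_1$, $y\in L'_{n+1}$, we have
\[y=(dy,\pi y),\qquad\ell'_2(x,y)=\big(\lambda_2(x,dy),\ \ell_2(\pi x,\pi y)\big),\]
and both components satisfy the Leibniz rule in $y$.

It remains to check (L3). Since $\pi\circ J'_r=J_r\circ\pi=0$, and $\pi$ is injective on $L'_i$ for $i\neq n,n+1$, the Jacobiators vanish except possibly in weights $n+2$ and $n+3$. In weight $n+2$ we have $J'_r=d\circ\ell'_r+R'_r=0$ by definition. In weight $n+3$, the first component of $J'_r$ is $d\circ J'_r$, which vanishes by Lemma \ref{lem:jac}(2), and the second is $\pi\circ J'_r=0$.
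\end{proof}

\section{Degree one: almost Lie algebroids}\label{sec:one}

For $n=1$, the input of Proposition \ref{prop:transport} is a single skew bracket on $P$. The aim of this section is to produce enough vector bundles with such a bracket.

\begin{defi}
A \emph{coherent almost Lie algebroid} is a coherent sheaf $F$ with an $\cO$-linear anchor $\rho:F\to T$ and a skew $k$-bilinear bracket such that
\[[x,fy]=f[x,y]+\rho(x)(f)y,\qquad\rho[x,y]=[\rho(x),\rho(y)].\]
We omit the word coherent when $F$ is a vector bundle.
\end{defi}

For instance, $(L_1,\ell_2,\rho)$ is of this kind for every coherent Lie $\infty$-algebroid $L$.

\begin{thm}\label{thm:key}
Let $F$ be a coherent almost Lie algebroid and let $q:B\to F$ be a surjection from a vector bundle. Assume that $X$ has the resolution property, or that $\ker q$ is a vector bundle. Then there are an almost Lie algebroid $A$ and a surjection of vector bundles $A\to B$ such that the composite $A\to F$ preserves anchors and brackets.
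\end{thm}

The local lifts of the bracket to $B$ will be parametrized by a vector bundle $V$. The algebroid $A$ will be an extension of $B\otimes V\otimes V$. The first copy of $V$ selects a local lift, and the second copies in the two arguments of a bracket supply the two copies needed in its value. Since $V$ need not have a connection, we adjoin its Atiyah algebroid, which comes with a bracket of its own.

\begin{proof}[Proof of Theorem \ref{thm:key}]
We also write $\rho$ for $\rho\circ q:B\to T$.

\emph{Step 1: the sheaf of local solutions.} Let $\cW_0$ be the sheaf of triples $(t,\nabla,\tau)$, where $t\in\cO$, $\tau\in\sHom(\wedge^2B,B)$, and $\nabla$ is a $t$-connection on $B$ in the sense of Deligne \cite{Sim}. This means that $\nabla_\xi b$ is $\cO$-linear in $\xi\in T$, is $k$-linear in $b$, and satisfies
\[\nabla_\xi(fb)=f\nabla_\xi b+t\,\xi(f)b.\]
Multiplying all three entries by a function makes $\cW_0$ an $\cO$-module. It is a vector bundle, because a local connection $\nabla^0$ identifies it with
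\[\cO\oplus\sHom(T\otimes B,B)\oplus\sHom(\wedge^2B,B)\]
through $(t,\nabla,\tau)\mapsto(t,\nabla-t\nabla^0,\tau)$.

Let $\cW\subset\cW_0$ be defined by the equation
\begin{equation}\label{eq:W}
q\big(\nabla_{\rho(b)}b'-\nabla_{\rho(b')}b+\tau(b,b')\big)=t\,[qb,qb'].
\end{equation}
The difference of the two sides is skew and $\cO$-bilinear in $b,b'$, and it is $\cO$-linear in the triple. So $\cW$ is the kernel of a morphism $\cW_0\to\sHom(\wedge^2B,F)$, and it is coherent.

Given $(t,\nabla)$, equation \eqref{eq:W} can be solved locally for $\tau$, since $\wedge^2B$ is locally free and $q$ is surjective. Thus $\cW$ is an extension of the vector bundle of pairs $(t,\nabla)$ by $\sHom(\wedge^2B,\ker q)$. In particular $t:\cW\to\cO$ is surjective, and $\cW$ is a vector bundle if $\ker q$ is one.

Under either hypothesis we can therefore choose a surjection from a vector bundle
\[V\to\cW,\qquad v\mapsto(\varepsilon(v),\nabla^v,\tau^v).\]
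The map $\varepsilon:V\to\cO$ is surjective.

\emph{Step 2: a global formula for the bracket of $F$.} Put $U=B\otimes V$ and $e=1\otimes\varepsilon:U\to B$. The rule $\nabla_{b\otimes v}=\nabla^v_{\rho(b)}$ defines an $\cO$-linear map
\[U\to\At(B),\qquad u\mapsto\nabla_u,\qquad\sigma(\nabla_u)=\rho(eu).\]
For $v,v'\in V$, the operator $\varepsilon(v)\nabla^{v'}-\varepsilon(v')\nabla^v$ is a $0$-connection, that is, a tensor. Hence
\[\beta(b\otimes v,\,b'\otimes v')=\varepsilon(v')\,\tau^v(b,b')+\big(\varepsilon(v)\nabla^{v'}-\varepsilon(v')\nabla^v\big)_{\rho(b')}b\]
is $\cO$-linear in each of $b,v,b',v'$, and it defines $\beta:U\otimes U\to B$. We claim that
\begin{equation}\label{eq:beta}
[qeu,qeu']=q\big(\nabla_u(eu')-\nabla_{u'}(eu)+\beta(u,u')\big).
\end{equation}
Both sides obey the same Leibniz rules in $u$ and in $u'$, so their difference is $\cO$-bilinear. The sections with $\varepsilon(v)=1$ generate $V$ locally. It thus suffices to take $u=b\otimes v$ and $u'=b'\otimes v'$ with $\varepsilon(v)=\varepsilon(v')=1$. Then the terms containing $\nabla^{v'}$ cancel, and \eqref{eq:beta} becomes equation \eqref{eq:W} for $v$. Note that \eqref{eq:beta} implies that $q\circ\beta$ is skew.

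\emph{Step 3: lifting the tensorial term.} Put $C=U\otimes V=B\otimes V\otimes V$. For $c\in C$ write $\bar c=(1_U\otimes\varepsilon)(c)\in U$, and let $\eta:C\to B$ be the surjection $\eta(c)=e\bar c$. Define $\theta_0:C\otimes C\to C$ by
\[\theta_0(u\otimes v,\,u'\otimes v')=\beta(u,u')\otimes v\otimes v'.\]
Then $\eta\,\theta_0(c,c')=\beta(\bar c,\bar c')$. As $q\circ\beta$ is skew, the skew part $\theta$ of $\theta_0$ satisfies
\begin{equation}\label{eq:theta}
q\eta\,\theta(c,c')=q\beta(\bar c,\bar c').
\end{equation}

\emph{Step 4: lifting the derivations.} Let
\[\cD=\{D\in\At(V)\ :\ \varepsilon\circ D=\sigma(D)\circ\varepsilon\}.\]
This submodule is closed under commutators. Locally $V\cong\cO\oplus\ker\varepsilon$, so $\sigma:\cD\to T$ is surjective with kernel $\sHom(V,\ker\varepsilon)$. Define
\[A=\{(c,D)\in C\oplus\cD\ :\ \rho(\eta c)=\sigma(D)\},\qquad\rho_A(c,D)=\sigma(D).\]
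Then $A$ is an extension of $C$ by $\sHom(V,\ker\varepsilon)$. So it is a vector bundle, and $(c,D)\mapsto\eta c$ is a surjection $A\to B$ compatible with the anchors.

For $a=(c,D)\in A$, the derivations $\nabla_{\bar c}$ and $D$ both have symbol $\rho_A(a)$. They induce a derivation of $C$ with that symbol,
\[\delta_a=\nabla_{\bar c}\otimes1\otimes1+1\otimes D\otimes1+1\otimes1\otimes D,\]
which is $\cO$-linear in $a$. The equation defining $\cD$ gives
\begin{equation}\label{eq:delta}
\eta\circ\delta_a=\nabla_{\bar c}\circ\eta.
\end{equation}

\emph{Step 5: the bracket.} For $a=(c,D)$ and $a'=(c',D')$ set
\[[a,a']=\big(c'',\,[D,D']\big),\qquad c''=\delta_ac'-\delta_{a'}c+\theta(c,c').\]
By \eqref{eq:delta}, \eqref{eq:theta} and \eqref{eq:beta},
\begin{equation}\label{eq:pres}
q\eta\,c''=q\big(\nabla_{\bar c}(e\bar c')-\nabla_{\bar c'}(e\bar c)+\beta(\bar c,\bar c')\big)=[q\eta c,\,q\eta c'].
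\end{equation}
Applying the anchor of $F$, we get $\rho(\eta c'')=[\sigma(D),\sigma(D')]=\sigma([D,D'])$. Hence $[a,a']$ lies in $A$, and $\rho_A$ preserves brackets. The bracket is skew. It satisfies the Leibniz rule in $a'$ because $\delta_a$ and $[D,\cdot\,]$ have symbol $\rho_A(a)$, while $\delta_{a'}c$ and $\theta(c,c')$ are $\cO$-linear in $a'$. Finally, \eqref{eq:pres} says that $A\to F$ preserves brackets.
\end{proof}

This already answers \eqref{q1} for short resolutions, with no assumption on $X$.

\begin{coro}\label{cor:two}
Let $\cF$ be a singular foliation which admits an exact sequence $0\to K\to B\to\cF\to0$ with $K$ and $B$ vector bundles. Then $\cF$ has a global universal Lie $2$-algebroid.
\end{coro}

\begin{proof}
Take $A\to B$ as in Theorem \ref{thm:key} and apply Proposition \ref{prop:transport} with $L=\cF$, $n=1$ and $P=A$. We obtain a trivial fibration $E\to\cF$ with $E_1=A$ and $E_2=\ker(A\to\cF)$. The sheaf $E_2$ is an extension of $K$ by $\ker(A\to B)$, so it is a vector bundle.
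\end{proof}

\section{Higher degrees: universal Lie $\infty$-algebroids}\label{sec:higher}

We now combine the two previous sections to make the terms of a coherent Lie $\infty$-algebroid locally free, one at a time. Uniqueness follows by applying the existence theorem to fiber products. We end with symmetries and with examples that delimit our statements.

\subsection{Existence}

\begin{prop}\label{prop:step}
Assume that $X$ has the resolution property, and let $n\geq1$. Let $L$ be a coherent Lie $\infty$-algebroid of length at most $m$ such that $L_i$ is a vector bundle for $i<n$. Then there is a trivial fibration $L'\to L$ such that $L'_i$ is a vector bundle for $i\leq n$ and $L'$ has length at most $\max(m,n+1)$.
\end{prop}

\begin{proof}
For $n=1$, apply Theorem \ref{thm:key} to any surjection from a vector bundle onto $L_1$, and then Proposition \ref{prop:transport} with $P=A$.

Let $n\geq2$. A tuple of weight $n+1$ with at least two entries is of one of two types. Either all its entries lie in $L_{<n}=L_1\oplus\cdots\oplus L_{n-1}$, or it consists of an element of $L_1$ and an element of $L_n$.

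\emph{Step 1: tuples of the first type.} Let $S$ be the part of weight $n+1$ of the graded symmetric algebra of $L_{<n}$ over $\cO$. It is a vector bundle. A pair of the first type has no entry in $L_1$, so the brackets are $\cO$-multilinear on all tuples of this type. They thus define a morphism $S\to L_n$. Adding to it a surjection $P_0\to L_n$ from a vector bundle, we get a surjection
\[p:P=S\oplus P_0\to L_n,\qquad p(x_1\cdots x_r)=\ell_r(x_1,\dots,x_r).\]

\emph{Step 2: tuples of the second type.} Consider
\[\cG=\{(x,D)\in L_1\oplus\At(P)\ :\ \sigma(D)=\rho(x),\ \ p\circ D=\ell_2(x,p(\cdot))\}.\]
When $\sigma(D)=\rho(x)$, the map $p\circ D-\ell_2(x,p(\cdot))$ is $\cO$-linear on $P$. It also depends $\cO$-linearly on $(x,D)$, because $\rho$ vanishes on $L_n$. Hence $\cG$ is coherent. The projection $\cG\to L_1$ is surjective: given $x$, choose a local derivation of $P$ with symbol $\rho(x)$, and subtract from it a local lift to $\sHom(P,P)$ of the above map $P\to L_n$.

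Choose a surjection $B\to\cG$ from a vector bundle and apply Theorem \ref{thm:key} to the composite $B\to L_1$. We obtain an almost Lie algebroid $A$ and a surjection $\varphi:A\to L_1$ which preserves anchors and brackets and factors through $\cG$. The factorization is an $\cO$-linear map $A\to\At(P)$, $a\mapsto D_a$, with
\begin{equation}\label{eq:Da}
\sigma(D_a)=\rho(\varphi a),\qquad p(D_ay)=\ell_2(\varphi a,py).
\end{equation}

\emph{Step 3: modifying the first term.} Proposition \ref{prop:transport}, applied to $\varphi$, gives a trivial fibration $\pi:M\to L$ with $M_1=A$. The kernel of $\pi:M_i\to L_i$ is $\ker\varphi$ for $i=1,2$ and zero otherwise. Since $L_1$ is a vector bundle, so is $\ker\varphi$. It follows that $M_i$ is a vector bundle for $i<n$, and that
\[\widetilde P=P\times_{L_n}M_n\]
is a vector bundle. The projection $\widetilde P\to M_n$ is surjective.

\emph{Step 4: modifying the $n$-th term.} For a tuple $x_1,\dots,x_r$ of weight $n+1$ in $M_{<n}$, and for $a\in A$ and $(y,z)\in\widetilde P$, define
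\begin{align*}
\lambda_r(x_1,\dots,x_r)&=\big(\pi(x_1)\cdots\pi(x_r),\ \ell^M_r(x_1,\dots,x_r)\big),\\
\lambda_2\big(a,(y,z)\big)&=\big(D_ay,\ \ell^M_2(a,z)\big),
\end{align*}
and extend by graded symmetry. These values lie in $\widetilde P$ by Step 1, equation \eqref{eq:Da} and the strictness of $\pi$. The first operation is $\cO$-multilinear. The second is $\cO$-linear in $a$ and satisfies the Leibniz rule in $(y,z)$. Both lift the brackets of $M$. So Proposition \ref{prop:transport} gives a trivial fibration $L'\to M$ with $L'_n=\widetilde P$ and $L'_i=M_i$ for $i<n$. We have not changed any term of index greater than $n+1$, which gives the bound on the length.
\end{proof}

\begin{thm}\label{thm:main}
If $X$ has the resolution property, then every coherent Lie $\infty$-algebroid of length at most $m$ has a resolution of length at most $m+\dim X$.
\end{thm}

\begin{proof}
Put $N=m+\dim X$ and apply Proposition \ref{prop:step} for $n=1,\dots,N-1$. This gives a trivial fibration $E\to L$, where $E$ has length at most $N$ and $E_i$ is a vector bundle for $i<N$. Since $E$ and $L$ have the same homology,
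\[0\to E_N\to E_{N-1}\to\cdots\to E_m\to E_m/dE_{m+1}\to0\]
is exact. This is a sequence as in \eqref{eq:syz} with $j=\dim X$, so $E_N$ is a vector bundle too.
\end{proof}

\begin{rema}
The hypothesis of Theorem \ref{thm:main} is also necessary, as any coherent sheaf is a coherent Lie $\infty$-algebroid with zero anchor and brackets.
\end{rema}

\begin{thm}\label{thm:fol}
Let $X$ have the resolution property; for instance, let it be a projective manifold, a smooth variety or a compact complex surface. Then every singular foliation $\cF$ on $X$ has a global universal Lie $n$-algebroid with
\[n=1+\pd\cF\leq\dim X.\]
If $\cF\neq0$, no smaller value of $n$ is possible.
\end{thm}

\begin{proof}
Start with $L=\cF$ and apply Proposition \ref{prop:step} to the terms of index $1,\dots,\pd\cF$. The result has length at most $1+\pd\cF$, and its last term is a vector bundle by \eqref{eq:syz}. It is universal by Example \ref{ex:fol}. The inequality follows from $\pd(T/\cF)\leq\dim X$. The last assertion holds because a universal Lie $n$-algebroid is a locally free resolution with $n$ terms.
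\end{proof}

\subsection{Uniqueness and universality}\label{sec:unique}
Let $L\to K$ be a trivial fibration. We denote by $\Res(L/K)$ the category whose objects are the strict morphisms $E\to L$ for which the composite $E\to K$ is a resolution. Its arrows are the strict morphisms over $L$. In particular, $\Res(L/L)$ is the category of resolutions of $L$. These categories are essentially small, and we call such a category \emph{contractible} if its nerve is.

\begin{thm}\label{thm:contr}
If $X$ has the resolution property, then $\Res(L/K)$ is contractible.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} there is a resolution $E\to L$, and it is an object of $\Res(L/K)$. By simplicial approximation, any map from a sphere to the nerve is homotopic to a simplicial map defined on an iterated barycentric subdivision of the boundary of a simplex. Such a subdivision is the nerve of a finite poset. It is therefore enough to show that every functor $D:I\to\Res(L/K)$ from a finite poset induces a null-homotopic map of nerves.

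Put $M(i)=D(i)\times_LE$. We construct a diagram $Y$ of Lie $\infty$-algebroids, with a natural transformation $Y\to M$ consisting of trivial fibrations, by the usual induction with matching objects \cite[\S 5.1]{Hov}. All limits are taken over $L$. If $Y$ has been defined at all $j>i$, set
\[N(i)=M(i)\times_{\lim_{j>i}M(j)}\lim_{j>i}Y(j),\]
and let $Y(i)\to N(i)$ be a resolution, which exists by Theorem \ref{thm:main}. This defines $Y$ and $Y\to M$.

We claim that $\lim_HY\to\lim_HM$ is a trivial fibration for every upward closed $H\subset I$. This is clear for $H=\emptyset$. Otherwise let $i$ be minimal in $H$ and put $H'=H\setminus\{i\}$. The map factors as
\[\lim_HY\longrightarrow\lim_{H'}Y\times_{\lim_{H'}M}\lim_HM\longrightarrow\lim_HM.\]
The first arrow is a pullback of $Y(i)\to N(i)$, and the second is a pullback of $\lim_{H'}Y\to\lim_{H'}M$. The claim follows by induction on $|H|$.

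Taking $H=\{j>i\}$, we see that $N(i)\to M(i)$ is a trivial fibration, and hence so is $Y(i)\to M(i)$. The map $M(i)\to D(i)$ is a pullback of $E\to L$. Thus $Y(i)\to K$ is a composite of trivial fibrations, and $Y$ takes values in $\Res(L/K)$. The natural transformations $D\leftarrow Y\to E$ now give a homotopy from $D$ to a constant map.
\end{proof}

By a \emph{generalized morphism} from $E'$ to $E$ we mean a resolution $Y\to E'$ together with a strict morphism $Y\to E$. These form a category, whose arrows are the strict morphisms compatible with both maps. We can now answer \eqref{q2}.

\begin{coro}\label{cor:univ}
Let $\cF$ be a singular foliation on $X$, and assume the resolution property.
\begin{enumerate}
\item The category of universal Lie $\infty$-algebroids of $\cF$ and strict morphisms is contractible. Any two of them have a common resolution.
\item Let $E$ be universal, and let $E'$ be a Lie $\infty$-algebroid whose anchor takes values in $\cF$. Then the category of generalized morphisms from $E'$ to $E$ is contractible, and in particular nonempty.
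\end{enumerate}
\end{coro}

\begin{proof}
The two categories are $\Res(\cF/\cF)$ and $\Res\big((E'\times_\cF E)/E'\big)$. If $E'$ is also universal, then any resolution of $E'\times_\cF E$ resolves both $E$ and $E'$.
\end{proof}

\subsection{Symmetries}\label{sec:equiv}
Let a linear algebraic group $G$ act on a smooth variety $X$. A coherent Lie $\infty$-algebroid is \emph{$G$-equivariant} if its terms are $G$-equivariant sheaves and its anchor and brackets commute with the action.

\begin{thm}
Every $G$-equivariant coherent Lie $\infty$-algebroid on $X$ has a $G$-equivariant resolution. In particular, every $G$-invariant singular foliation $\cF$ has a universal Lie $(1+\pd\cF)$-algebroid to which the action of $G$ lifts by strict automorphisms.
\end{thm}

\begin{proof}
By a theorem of Thomason \cite{Tho}, see also \cite[\S 2]{Tot}, every $G$-equivariant coherent sheaf on $X$ is an equivariant quotient of a $G$-equivariant vector bundle. The only global choices made in Theorem \ref{thm:key} and Proposition \ref{prop:step} are the surjections from vector bundles onto $\cW$, $L_1$, $L_n$ and $\cG$. Each of these sheaves is built naturally from the preceding data, so it is equivariant, and we can choose each surjection to be equivariant. All the other maps and brackets, including those of Proposition \ref{prop:transport}, are given by formulas in these data. Hence they commute with $G$, and the proofs of Theorems \ref{thm:main} and \ref{thm:fol} apply.
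\end{proof}

\subsection{Examples}
In the smooth category, every resolution of a foliation by vector bundles carries brackets, and there are morphisms in both directions between any two of the resulting objects \cite[Thms.~2.7 and 2.8]{LLS}. Both statements fail in our setting.

\begin{exa}[A resolution without a bracket]\label{ex:abelian}
Let $X$ be a complex abelian surface and $\xi\neq0$ an invariant vector field. Let $\Lambda$ be an ample line bundle with sections $s_1,s_2$ whose common zero scheme $Z$ is finite. The sheaf $\cF=I_Z\cdot\xi$ is a singular foliation, with Koszul resolution
\[0\to\Lambda^{-2}\to\Lambda^{-1}\oplus\Lambda^{-1}\to\cF\to0.\]
A local frame $b$ of $\Lambda^{-1}$ gives a frame $b_1,b_2$ of the middle term, with $\rho(b_i)=f_i\xi$ and $f_i=s_i(b)$. A bracket satisfying (L2) must have the form
\[[b_1,b_2]=\xi(f_2)\,b_1-\xi(f_1)\,b_2+h_b\,(f_1b_2-f_2b_1)\]
for a unique holomorphic function $h_b$. For an invertible function $g$, the Leibniz rule gives
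\[[gb_1,gb_2]=g^2[b_1,b_2]+g\,\xi(g)(f_1b_2-f_2b_1).\]
Comparing this with the same formula in the frame $gb$, we find $h_{gb}=h_b+2\xi(g)/g$.

A global bracket would therefore define a derivation $b\mapsto\frac12h_b\,b$ of $\Lambda^{-1}$ with symbol $\xi$. This forces the contraction of $\xi$ with $c_1(\Lambda)\in H^1(X,\Omega^1)$ to vanish in $H^1(X,\cO)$. But $c_1(\Lambda)$ is represented by an invariant K\"ahler form, so the contraction is a nonzero invariant $(0,1)$-form, and its class is nonzero. Thus this resolution, which is minimal at every point of $Z$, carries no Lie $\infty$-algebroid structure. By Corollary \ref{cor:two}, another resolution of the same length does.
\end{exa}

\begin{exa}[Generalized morphisms are needed]\label{ex:roof}
Let $X=\mathbb{P}^1$ and $\cF=T$. Then $T$ is a universal Lie $\infty$-algebroid of $\cF$, and so is $\cO\to\At(\cO(1))$, by Proposition \ref{prop:transport}. The linear part of any morphism over the identity from the first to the second, strict or not, would be a holomorphic connection on $\cO(1)$. There is no such connection.
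\end{exa}

\begin{exa}[Complex tori]\label{ex:torus}
Voisin \cite[Appendix]{Voi} proved that on a very general complex torus $X$ of dimension at least three, all holomorphic vector bundles have vanishing rational Chern classes in positive degrees. Let $\cF$ be the singular foliation of the vector fields vanishing at a point $x\in X$. Then $\cF\cong I_x^{\oplus\dim X}$, and the top component of its Chern character is nonzero. So $\cF$ has no finite resolution by vector bundles, and by \eqref{eq:syz} it has no infinite one either. Hence Theorem \ref{thm:fol} does not extend to all compact K\"ahler manifolds.
\end{exa}

\section{Epilogue: the $Q$-manifold of a holomorphic foliation}

We have worked with brackets because they make sense on coherent sheaves. Once the terms are vector bundles we can dualize. The anchor and brackets of a Lie $\infty$-algebroid $E$ are equivalent to a derivation $Q$ of degree $1$ of the sheaf $\sym(E^*)$ with $Q^2=0$, where $E_i^*$ has degree $i$; see \cite[\S 3]{LLS}. In these terms, Theorem \ref{thm:fol} says that a singular foliation on a projective manifold $X$ is resolved by one split holomorphic $Q$-manifold over $X$, of degree at most $\dim X$.

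Constructions on $Q$-manifolds can then be applied globally, and Corollary \ref{cor:univ} controls their dependence on the model. As an illustration, we obtain a global holomorphic form of the universal foliated cohomology of \cite{LLS}.

\begin{coro}
Let $X$ have the resolution property and let $E$ be a universal Lie $\infty$-algebroid of $\cF$. The hypercohomology $\mathbb{H}^\bullet\big(X,(\sym(E^*),Q)\big)$ is independent of $E$ up to canonical isomorphism. If $X$ is a compact complex manifold or a proper variety, it is finite dimensional in each degree.
\end{coro}

\begin{proof}
A strict morphism $E'\to E$ of universal Lie $\infty$-algebroids is a quasi-isomorphism of bounded complexes of vector bundles, so it is locally a homotopy equivalence. In characteristic zero, the same then holds for the symmetric powers of its dual. Filter $\sym(E^*)$ by the powers of the ideal generated by $E^*$. This filtration is preserved by $Q$, is finite in each degree, and has the symmetric powers of the complex $E^*$ as its graded pieces. Hence $\sym(E^*)\to\sym(E'^*)$ is a quasi-isomorphism.

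Hypercohomology is therefore a local system on the category of Corollary \ref{cor:univ}(1). As this category is contractible, the local system is constant. Finite dimensionality follows from the hypercohomology spectral sequence, because $\sym(E^*)$ is coherent in each degree and vanishes in negative degrees.
\end{proof}

\appendix
\section{Linearity and closedness of the Jacobiators}\label{app}

For completeness we verify the two identities used in Proposition \ref{prop:transport}.

\begin{proof}[Proof of Lemma \ref{lem:jac}]
(1) For $x\in L_1$ write $\partial_x=\ell_2(x,\cdot)$. By (L1), the only way in which a bracket fails to be $\cO$-linear in an argument is through an operator $\partial_x$ applied to that argument.

For $r=2$ we have
\[R_2(x,y)=\ell_2(dx,y)+(-1)^{|x|}\ell_2(x,dy).\]
If neither $x$ nor $y$ lies in $L_1$, then $\rho$ vanishes on $x,y,dx,dy$, and $R_2$ is bilinear. If $x\in L_1$, then $R_2(x,y)=-\ell_2(x,dy)$, which is linear in $x$ because $\rho(dy)=0$.

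Let $r\geq3$, and fix the argument $z$ in which linearity is to be tested. Suppose first that $r=3$ and that the other two arguments $x,y$ lie in $L_1$. The terms of $R_3(x,y,z)$ containing $\ell_3$ are linear, and the remaining ones add up to
\[\partial_{\ell_2(x,y)}z-\partial_x\partial_yz+\partial_y\partial_xz.\]
This is linear in $z$ by (L2).

In all other cases, the bracket of the $r-1$ arguments different from $z$ does not lie in $L_1$. So the nonlinear terms are indexed by the arguments $x\in L_1$ other than $z$, and there are two for each such $x$. After moving $x$ to the first position, they are
\[\ell_{r-1}(\dots,\partial_xz,\dots)-\partial_x\,\ell_{r-1}(\dots,z,\dots).\]
Here $\ell_{r-1}$ is linear in the displayed slot, since for $r=3$ its other argument does not lie in $L_1$. When $z$ is replaced by $fz$, the two contributions containing $\rho(x)(f)$ cancel.

(2) We work on a stalk. The brackets are the components of an odd coderivation $\mathsf{D}$ of the reduced symmetric coalgebra of $L$ over $k$, and the $J_r$ are the components of the coderivation $\mathsf{D}^2$. Projecting $\mathsf{D}\circ\mathsf{D}^2=\mathsf{D}^2\circ\mathsf{D}$ to $L$ gives
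\[\sum_{I}\pm\,\ell_{r-|I|+1}\big(J_{|I|}(x_I),x_{I^c}\big)=\sum_{I}\pm\,J_{r-|I|+1}\big(\ell_{|I|}(x_I),x_{I^c}\big).\]
Let the tuple have weight $w$. The term on the left with $I=\{1,\dots,r\}$ is $dJ_r(x_1,\dots,x_r)$. Every other term on either side contains a Jacobiator of a tuple of weight less than $w$, so it vanishes.
\end{proof}

\end{document}
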